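# A one-inequality proof of the Diening–Gmeineder continuity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathbb A$ be a $\mathbb C$-elliptic operator of order $k$ on $\mathbb R^n$, $n\ge2$, and let $\mathbb Au$ be a measure. Diening and Gmeineder proved that $u$ has a Lebesgue point wherever the Riesz potential of order $k$ of $|\mathbb Au|$ is finite. For $k\ge n$ they proved that $u\in C^{k-n}$, with an explicit modulus of continuity. We derive all of this from one two-point inequality, which is Taylor's formula in the scale parameter of a one-sided mollifier. The proof uses only Hilbert's Nullstellensatz and textbook real analysis.

## 1. The theorem

Let $\mathbb A=A(\partial)$, where $A(\xi)$ is an $M\times N$ matrix of real homogeneous polynomials of degree $k\ge1$ in $n\ge2$ variables. Assume that $\mathbb A$ is *$\mathbb C$-elliptic*: $A(\xi)$ is injective on $\mathbb C^N$ for every $\xi\in\mathbb C^n\setminus\{0\}$.

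Let $u\in \mathrm{BV}^{\mathbb A}_{\rm loc}(\mathbb R^n)$. This means that $u\in L^1_{\rm loc}(\mathbb R^n;\mathbb R^N)$ and that $\mathbb Au$ is a locally finite vector measure. Put
$$
\mu=|\mathbb Au|,\qquad s=\min\{k,n\},\qquad v=\nabla^{k-s}u .
$$
Thus $v=u$ if $k\le n$, and $v=\nabla^{k-n}u$ if $k\ge n$.

Balls are open, $\langle f\rangle_B$ is the mean of $f$ over $B$, and
$$
\omega(B)=\frac1{|B|}\int_B|v-\langle v\rangle_B|\,dz .
$$
A point $x$ is a *Lebesgue point* of $f$ if $\langle|f-a|\rangle_{B(x,\rho)}\to0$ as $\rho\to0$ for some $a$. In that case $f(x)$ denotes $a$. Constants $c$ depend only on $\mathbb A$.

**Theorem 1** (Diening–Gmeineder [DG, Theorem 1.1]).

**(a)** *If $\int_{B(x,r)}|z-x|^{k-n}\,d\mu(z)<\infty$ for some $r>0$, then $x$ is a Lebesgue point of $u$.*

**(b)** *If $k\ge n$, then $u$ has a $C^{k-n}$ representative. For every ball $B=B(x,r)$ and every $y\in B(x,r/2)$, it satisfies*
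$$
|\nabla^{k-n}u(x)-\nabla^{k-n}u(y)|\le c\,\mu(B\setminus\{x\})+c\,\frac{|x-y|}{r}\,\omega(B). \tag{1}
$$

Part (b) combines parts (b) and (c) of [DG], which treat $k=n$ and $k>n$. The exponent in "$C^{n-k}$" in the preprint is a misprint for $k-n$.

### Previous proofs

The proof in [DG] starts from the Smith–Kałamajska representation formula. It derives Poincaré inequalities on star-shaped domains, converts them to inequalities for the projections onto $\ker\mathbb A$, and extends them to annuli and punctured balls. Inverse estimates for polynomials then give a dyadic oscillation estimate, which is summed separately for $k<n$ and $k\ge n$. A second use of the representation formula gives (1).

Parts of the theorem have other proofs, which go further in other directions.

* Arroyo-Rabasa and Skorobogatova [AS] prove (a) for $k=1$ with $L^{n/(n-1)}$ means, and treat $\nabla^{k-1}u$ by reduction of order. They use the Poincaré–Sobolev inequality for $\mathbb C$-elliptic operators and, following Kohn, control the coefficients of the approximating polynomials at small scales.
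* Raiţă and Skorobogatova [RS] prove continuity for $k=n$ for all elliptic canceling operators, a class that contains the $\mathbb C$-elliptic ones by [GR]. They build on the endpoint theory of [VS, BVS] and on the fact that $\mathbb Au$ has no atoms. The case $\mathbb A=\nabla^n$ goes back to Tartar; see [PVS].

One could also start from a homogeneous convolution kernel for $\mathbb A$, as in [S] or [GRVS, Theorem 2.6], and argue by dominated convergence. That route needs the construction and localization of the kernel and, for (b), a separate proof that $\mathbb Au$ has no atoms.

### What is new

The contribution of this note is the following inequality, its direct proof, and the deduction of all of Theorem 1 from it by one averaging.

**Proposition 2.** *The distribution $v$ is locally integrable. For every ball $B=B(x,r)$ and all Lebesgue points $p,q\in B(x,r/2)$ of $v$,*
$$
|v(p)-v(q)|\le c\int_{B\setminus\{x\}}\big(|z-p|^{s-n}+|z-q|^{s-n}\big)\,d\mu(z)+c\,\frac{|p-q|}{r}\,\omega(B). \tag{2}
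$$
*When $s=n$, the integrand is the constant $2$.*

The essential feature is that the centre $x$ is left out of the integral, although nothing is assumed about $x$. The reason is geometric: **some hyperplane passes through $p$ and $q$, and one of its open sides misses $x$.** We mollify from that side only.

As a result, the proof needs no Poincaré or Sobolev inequality, projection onto $\ker\mathbb A$, dyadic iteration, fundamental solution, or information about the atoms of $\mathbb Au$.

Several ingredients are classical. Step 1 below is Smith's algebraic observation [S]. Step 2 is a form of the averaged Taylor formula behind the representations of Sobolev and Smith. Both are proved in full. For the gradient, two-point bounds by Riesz potentials are standard (cf. [GT, Lemma 7.16]). Cones that avoid a given point appear in the last step of [DG], after all points have been shown to be Lebesgue points.

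## 2. Proof of Proposition 2

### Step 1. High derivatives of $v$ are derivatives of $\mathbb Au$

The $N\times N$ minors $d_j(\xi)$ of $A(\xi)$ have no common zero in $\mathbb C^n\setminus\{0\}$. The Nullstellensatz says that a polynomial vanishing on the complex zero set of an ideal has a power in that ideal. So the ideal generated by the $d_j$ contains a power of each $\xi_i$, and hence all monomials of some degree $m\ge k$.

By Cramer's rule, $d_jI=C_jA$ for polynomial matrices $C_j$. Therefore $\xi^\alpha I=L_\alpha(\xi)A(\xi)$ for $|\alpha|=m$, with polynomial matrices $L_\alpha$. Taking real parts of the coefficients and comparing degrees, we may assume that $L_\alpha$ is real and homogeneous of degree $m-k$. Thus
$$
\partial^\alpha v=P_\alpha\,\mathbb Au\qquad(|\alpha|=m), \tag{3}
$$
where $P_\alpha=\nabla^{k-s}L_\alpha(\partial)$ is a homogeneous constant-coefficient operator of order $m-s$.

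### Step 2. Taylor's formula in the mollification scale

Fix $\varphi\in C_c^\infty(B(0,\frac18))$ with $\int\varphi=1$. Let $e$ be a unit vector, to be chosen in Step 3. No constant will depend on $e$. The function $\eta=\varphi(\cdot-\frac e4)$ is supported in
$$
S=\{w:\ w\cdot e>0,\ \tfrac18<|w|<\tfrac12\}.
$$
For $y\in\mathbb R^n$ and $t>0$ put
$$
F(y,t)=\int v(y+tw)\,\eta(w)\,dw .
$$
Such integrals are read as distributional pairings, here of $v$ with $t^{-n}\eta((\cdot-y)/t)$. The function $F$ is smooth, and
$$
\partial_t^jF(y,t)=\sum_{|\alpha|=j}\frac{j!}{\alpha!}\int(\partial^\alpha v)(y+tw)\,w^\alpha\eta(w)\,dw . \tag{4}
$$
This is the chain rule for smooth $v$, and it extends to distributions by approximation.

Take $j=m$, insert (3), and move the $m-s$ derivatives of $P_\alpha$ onto $w^\alpha\eta$. Each gives a factor $t^{-1}$, and the substitution $z=y+tw$ gives a factor $t^{-n}$. Hence
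$$
|\partial_t^mF(y,t)|\le c\,t^{s-m-n}\,\mu(y+tS).
$$
If $z\in y+tS$ and $t\le1$, then $2|z-y|<t<8|z-y|$, and $z$ lies in the open half-ball
$$
H_y=\{z\in B(y,\tfrac12):\ z\cdot e>y\cdot e\}.
$$
By Tonelli's theorem,
$$
\int_0^1t^{m-1}|\partial_t^mF(y,t)|\,dt
\le c\int_{H_y}\int_{2|z-y|}^{8|z-y|}t^{s-n-1}\,dt\,d\mu(z)
\le c\int_{H_y}|z-y|^{s-n}\,d\mu(z). \tag{5}
$$
The left side controls a Taylor remainder. Indeed, for smooth $g$ on $(0,\infty)$ and $0<\varepsilon<1$, Taylor's formula at $t=1$ gives
$$
|g(\varepsilon)|\le\sum_{j<m}|g^{(j)}(1)|+\int_0^1t^{m-1}|g^{(m)}(t)|\,dt, \tag{6}
$$
because $|t-\varepsilon|\le t$ on $[\varepsilon,1]$.

We can now check that $v$ is a function. For $k\le n$ we have $v=u$. For $k>n$ we have $s=n$, so (5) and (6) give
$$
|F(y,\varepsilon)|\le\sum_{j<m}|\partial_t^jF(y,1)|+c\,\mu(H_y).
$$
The right side is locally bounded in $y$ and independent of $\varepsilon$. Since $F(\cdot,\varepsilon)\to v$ in distributions, $v\in L^\infty_{\rm loc}$.

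### Step 3. Choosing the side

Replacing $u$ by $r^{s-k}u(x+r\,\cdot)$, we may assume that $B=B(0,1)$. Since $n\ge2$, there is a unit vector $e\perp p-q$. Choose its sign so that $p\cdot e=q\cdot e\ge0$. Then
$$
H_p\cup H_q\subset B\setminus\{0\}. \tag{7}
$$

Apply (6) to $g(t)=F(p,t)-F(q,t)$. Since $p$ and $q$ are Lebesgue points, $g(\varepsilon)\to v(p)-v(q)$ as $\varepsilon\to0$. By (5) and (7), the integral in (6) is bounded by the first term on the right of (2).

It remains to bound $g^{(j)}(1)$ for $j<m$. Subtracting a constant from $v$ does not change $g$. So integration by parts in (4) gives
$$
g^{(j)}(1)=\int_B\big(v(z)-\langle v\rangle_B\big)\big(\eta_j(z-p)-\eta_j(z-q)\big)\,dz,
$$
where $\eta_j=(-1)^j\sum_{|\alpha|=j}\frac{j!}{\alpha!}\,\partial^\alpha(w^\alpha\eta)\in C_c^\infty(S)$. As $|\nabla\eta_j|\le c$, we obtain $|g^{(j)}(1)|\le c\,|p-q|\,\omega(B)$. This proves (2). $\qquad\blacksquare$

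## 3. Proof of Theorem 1

Fix $x$, write $B_r=B(x,r)$, and put
$$
J(r)=\int_{B_r\setminus\{x\}}|z-x|^{s-n}\,d\mu(z).
$$
Suppose that $J(r)<\infty$ for some $r$. Then $J(r)\to0$ as $r\to0$, by dominated convergence. We claim that $x$ is a Lebesgue point of $v$.

For $z\ne x$ and $\rho>0$,
$$
\frac1{|B_\rho|}\int_{B_\rho}|z-p|^{s-n}\,dp\le c\,|z-x|^{s-n}. \tag{8}
$$
Indeed, if $|z-x|\ge2\rho$, then $|z-p|\ge\frac12|z-x|$ for $p\in B_\rho$. Otherwise $B_\rho\subset B(z,3\rho)$, and the left side is at most $c\rho^{s-n}\le c|z-x|^{s-n}$.

Almost every point is a Lebesgue point of $v$, so we may average (2) over $p\in B_\rho$ and $q\in B_\sigma$, where $\rho,\sigma\le r/2$. By (8),
$$
\frac1{|B_\rho|}\int_{B_\rho}|v-\langle v\rangle_{B_\sigma}|\,dz\le c\,J(r)+c\,\frac{\rho+\sigma}{r}\,\omega(B_r). \tag{9}
$$
Letting $\rho,\sigma\to0$ and then $r\to0$ shows that the left side tends to $0$ as $\rho,\sigma\to0$. It dominates $|\langle v\rangle_{B_\rho}-\langle v\rangle_{B_\sigma}|$, so the means converge to some $a$. Taking $\sigma=\rho$ then gives $\langle|v-a|\rangle_{B_\rho}\to0$, which is the claim.

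If $k<n$, then $s=k$ and $v=u$, and the claim proves (a).

If $k\ge n$, then $J(r)=\mu(B_r\setminus\{x\})$ is always finite, so every point is a Lebesgue point of $v=\nabla^{k-n}u$. We may therefore take $p=x$ and $q=y$ in (2), which gives (1). By (1),
$$
\limsup_{y\to x}|v(y)-v(x)|\le c\,J(r)\qquad\text{for every }r>0,
$$
so $v$ is continuous. A distribution whose first derivatives are continuous is a $C^1$ function [LL, Theorem 6.10]. Applying this $k-n$ times gives $u\in C^{k-n}$, which proves (b). In particular $u$ is continuous, so (a) holds for $k\ge n$ as well. $\qquad\blacksquare$

**Remark.** The hypothesis $n\ge2$ was used only to find $e\perp p-q$. For $n=1$, inequality (2) fails for $\mathbb A=d/dx$, the Heaviside function, $x=0$, and $p<0<q$ close to $0$.
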